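\documentclass[a4paper,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true]{hyperref}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal photonic cellular automaton simulation of the Dirac field: Zitterbewegung beyond the lattice approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Quantum Cellular Automaton (QCA) simulates a relativistic field by strictly local unitary steps. A recent photonic experiment used eight q-plates to observe the \textit{Zitterbewegung} of the Dirac automaton, a lattice model that agrees with the Dirac equation only for small masses and momenta. Here we prove that q-plates and waveplates can simulate the continuum Dirac field itself in 1+1 dimensions, for any mass and without refining the lattice, and we find the optimal cost. An evolution of duration $t$ with error $\eps$ takes $vt+\Theta\big(\sqrt{t\ln(1/\eps)}+\ln(1/\eps)\big)$ q-plates, where $v<1$ is the largest group velocity in the simulated momentum band. The lower bound holds for every linear, translation-invariant automaton, whatever its number of internal states. For packets sharply peaked at zero momentum, the number of \textit{Zitterbewegung} periods grows with the square of the number of plates, instead of linearly. Finally, no automaton whose light cone lies within the physical one converges faster than quadratically in the lattice spacing. All results are analytical.
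\end{abstract}

\maketitle

\section{Introduction}

Cellular automata go back to von Neumann's study of how much can be built from one local rule~\cite{Neumann}. Their quantum counterpart, the Quantum Cellular Automaton (QCA)~\cite{Schumacher,Farrelly}, grew out of Feynman's question whether physics can be simulated by a machine with local connections only~\cite{Feynman}. The free Dirac field is the standard test case. It is approximated by the Dirac Quantum Cellular Automaton (DQCA)~\cite{Meyer,Bisio15,Arrighi}, whose one-particle sector is a Discrete Time Quantum Walk (DTQW).

The usual benchmark of such simulations is the \emph{Zitterbewegung}, the oscillation of the mean position caused by the interference of positive and negative energies. Analog simulations have used trapped ions~\cite{Gerritsma} and waveguides~\cite{Dreisow}, and the DQCA has been run on an ion processor~\cite{Alderete}. Following Ref.~\cite{Bisio13}, Suprano \emph{et al.}~\cite{Suprano} encoded the position in the Orbital Angular Momentum (OAM) of a photon and observed two oscillations with eight q-plates. That experiment follows the lattice dynamics, whose amplitude and inertial mass differ appreciably from those of a Dirac particle.

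The usual remedy is a finer lattice. A scheme of order $p$ then reaches time $t$ with error $\eps$ in $O(t\,(t/\eps)^{1/p})$ steps, with $p=2$ for the DQCA and $p=4$ for the automaton of Dellar~\cite{Dellar}. On a fixed lattice, Wang, Ho and Chang reduce the error by fractional shifts, which are not strictly local~\cite{Wang}. Patterned metasurfaces can compress hundreds of steps into three elements~\cite{DiColandrea}. This changes how an automaton is built, but not how far it must reach to be accurate. Quantum Signal Processing (QSP) simulates a bounded Hamiltonian with $O(t+\ln(1/\eps))$ calls to an encoding of it~\cite{Low}, and can profit from a restriction to low energies~\cite{Zlokapa}. To our knowledge, the least number of local steps needed for the Dirac field has not been determined.

Here we determine it. We obtain the leading term with its exact constant, and the correction up to a constant factor, jointly in time and precision. The optimum is attained with the kind of optical elements used in Ref.~\cite{Suprano}, without auxiliary modes or postselection. We then find how many \emph{Zitterbewegung} periods a given number of plates can reproduce for a slow packet, and we prove an accuracy barrier for lattice refinement. The construction combines the Foldy--Wouthuysen transformation~\cite{Foldy} with known QSP synthesis~\cite{Haah,Motlagh}. Our contributions are the sharp plate counts and the lower bounds.

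\section{Quantum Cellular Automata and the Dirac field}

We set $\hbar$, the speed of light and the lattice spacing to one. A Dirac field of mass $m>0$ evolves, at momentum $k$, according to
\begin{equation}\label{eq:W}
W_t(k)=e^{-itH(k)},\qquad H(k)=k\sigma_z+m\sigma_x ,
\end{equation}
with energies $\pm E(k)$, $E(k)=\sqrt{k^2+m^2}$. A lattice wave function is identified with the continuum wave function that has the same momentum amplitudes on $[-\pi,\pi]$ and none outside.

A translation-invariant QCA on $\mathbb Z$ that is linear in the field operators is fixed by its one-particle matrix
\begin{equation}\label{eq:V}
V(k)=\sum_{|x|\le N}V_x\,e^{ikx}.
\end{equation}
We call \emph{simulator of range $N$} any $2\times2$ matrix of this form with $\|V(k)\|\le1$ for real $k$. This covers every sequence of $N$ nearest-neighbor steps, equal or not. It also covers losses and any number of auxiliary internal states, in which case $V$ is the block between the two states that encode the spinor.

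We fix a cutoff $0<K<\pi$. The error of a simulator, and the largest group velocity in the band $|k|\le K$, are
\begin{equation}\label{eq:err}
\mathrm{err}(V)=\max_{|k|\le K}\|V(k)-W_t(k)\|,\qquad v=\frac{K}{E(K)} .
\end{equation}
For unitary $V$, this error controls the many-particle theory as well. A Fermionic field smeared with a function $u$ has norm $\|u\|_2$. Hence an $n$-point function of normalized band-limited fields is reproduced within $n\,\mathrm{err}(V)$ in every state, including the Dirac sea.

Parametrized by its rest energy $m$, the step of the DQCA is
\begin{equation}\label{eq:DQCA}
U(k)=e^{-ik\sigma_z/2}\,e^{-im\sigma_x}\,e^{-ik\sigma_z/2},
\end{equation}
with dispersion relation $\cos\omega=\cos m\cos k$. For small $k$ and $m$ one has $\omega\simeq E-k^2m^2/(6E)$. The simulator $U^t$ thus has range $t$ and a phase error that grows linearly in time.

\subsection*{\emph{Zitterbewegung} on the lattice and in the continuum}

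With the position operator $X=i\partial_k$, a unitary evolution $V$ produces the displacement
\begin{equation}
D_V=V^\dagger XV-X=iV^\dagger(k)V'(k).
\end{equation}
For $V=W_t$ this is the familiar sum of a drift and an oscillation,
\begin{equation}\label{eq:DW}
D_W=\frac{kH}{E^2}\,t+\frac{e^{2iHt}-I}{2iH}\Big(\sigma_z-\frac{kH}{E^2}\Big).
\end{equation}
At $k=0$ it equals $\bm b_t\cdot\bm\sigma$, where
\begin{equation}\label{eq:b}
\bm b_t=\frac1{2m}\,(0,\;1-\cos2mt,\;\sin2mt)
\end{equation}
moves on a circle of radius $\rho=1/(2m)$ with angular frequency $\Omega=2m$.

The step implemented in Ref.~\cite{Suprano} is $e^{ik\sigma_z}e^{i\pi\sigma_y/4}$, which has the dispersion relation of Eq.~\eqref{eq:DQCA} with $m=\pi/4$. Its displacement vector at $k=0$ visits the corners of a unit square, so $\rho=1/\sqrt2$, against the Dirac value $2/\pi$. Moreover $\omega''(0)=1$, against $E''(0)=4/\pi$. No change of units removes the mismatch: the dimensionless ratio $\rho^2\Omega/\omega''(0)$ is $\pi/4$ for this walk, and its analogue is $1/2$ for every Dirac particle.

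\section{Photonic implementation of the continuum Dirac evolution}
\label{sec:impl}

We encode the position in the OAM and the spinor in the circular polarization. A q-plate of charge $1/2$ and tunable retardation $\delta\in[0,\pi]$ acts as~\cite{Marrucci,Suprano}
\begin{equation}
Q_\delta(k)=e^{ik\sigma_z/2}\,e^{i\delta\sigma_x/2}\,e^{-ik\sigma_z/2}.
\end{equation}
Any coin $C\in SU(2)$ is realized by two quarter-waveplates and a half-waveplate~\cite{Simon}. An \emph{$N$-plate circuit} is a product
\begin{equation}\label{eq:circuit}
V(k)=C_NQ_{\delta_N}(k)\cdots C_1Q_{\delta_1}(k)\,C_0 .
\end{equation}
Compared with Ref.~\cite{Suprano}, each coin has one more waveplate, and coins and retardations vary along the cascade. The whole cascade is one step of a QCA of range $N$.

The following three classes coincide: the $N$-plate circuits, the $SU(2)$-valued simulators of range $N$, and the products
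\begin{equation}\label{eq:chain}
V(k)=C\,e^{-ik\,\bm e_{2N}\cdot\bm\sigma}\cdots e^{-ik\,\bm e_1\cdot\bm\sigma},\qquad |\bm e_j|=\tfrac12 ,
\end{equation}
with $C\in SU(2)$. This factorization is known from QSP~\cite{Haah}, and has precedents in birefringent filters~\cite{Harris} and in state engineering with DTQWs~\cite{Innocenti}. We recall its proof in Appendix~\ref{app:upper}.

We do not split the evolution into short time steps. We use instead the Foldy--Wouthuysen form
\begin{equation}\label{eq:FW}
W_t=R\,e^{-itE\sigma_x}R^\dagger,\qquad R=e^{\frac i2\arctan(k/m)\,\sigma_y},
\end{equation}
and assign one block of plates to each factor. The first block sorts particles and antiparticles into orthogonal polarizations. The second gives them the phases $e^{\mp itE}$, and the third recombines them. Only the second block is longer for longer times, and its cost is governed by the slope of $tE(k)$ in the band, which is at most $vt$.

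In Appendix~\ref{app:upper} we construct the three blocks. For all $t>0$ and $0<\eps\le1$ they form a circuit with $\mathrm{err}(V)\le\eps$ and
\begin{equation}\label{eq:upper}
N\le vt+7\sqrt{\frac{t\ell}{m}}+\frac{15\,\ell}{y_0},
\end{equation}
where
\begin{equation}\label{eq:ell}
\ell=\ln(72/\eps^2),\qquad y_0=\min\{m/2,\;\pi-K\}.
\end{equation}
The settings depend on $m$, $K$, $t$ and $\eps$, but not on the input state.

\section{Results}

Our main result is that Eq.~\eqref{eq:upper} cannot be improved, except for the constants in its last two terms.

\medskip
\noindent\textbf{Result 1.} \emph{Fix $m>0$ and $0<K<\pi$. There are positive constants $c_-,c_+,t_0,\eps_0$, depending only on $m$ and $K$, such that the following holds for $t\ge t_0$, $0<\eps\le\eps_0$ and $L=\ln(1/\eps)$. There is an $N$-plate circuit with error at most $\eps$ and}
\begin{equation}\label{eq:main1}
N\le vt+c_+\big(\sqrt{tL}+L\big).
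\end{equation}
\emph{Every simulator with error at most $\eps$ has range}
\begin{equation}\label{eq:main2}
N\ge vt+c_-\big(\sqrt{tL}+L\big).
\end{equation}

Equation~\eqref{eq:main1} follows from Eq.~\eqref{eq:upper}, and Eq.~\eqref{eq:main2} is proved in Appendix~\ref{app:lower}. Since $v<1$, at long times an accurate simulation of the continuum field takes fewer plates than the DQCA. If one spends all the $t$ plates of the DQCA, the error decreases exponentially with $t$. At fixed small error, $N$ plates cover $[1-o(1)]\,mN/(\pi v)$ periods $\pi/m$ of the \emph{Zitterbewegung}, and no simulator of range $N$ covers more.

The mean position inherits this accuracy. Let $V$ be a circuit with error at most $\eps\le1$, let $t\ge2/K$, and put $\Gamma=V-W_t$. The $n$th derivatives of $V$ and $W_t$ are bounded by $N^n$ and $t^n$, by Eq.~\eqref{eq:chain} and Duhamel's formula. Taylor's formula, with a step $\eta=2\sqrt\eps/(N+t)\le K$ directed into the band, gives for $|k|\le K$
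\begin{equation}
\|\Gamma'\|\le\frac{2\eps}{\eta}+\frac\eta2(N+t)^2=2(N+t)\sqrt\eps .
\end{equation}
Now $D_V-D_W=i(V^\dagger\Gamma'+\Gamma^\dagger W_t')$, and its norm is at most $N+t$ for every $k$. For an input with probability $w$ outside the band we obtain
\begin{equation}\label{eq:ZBerr}
|\langle D_V\rangle-\langle D_W\rangle|\le(N+t)(3\sqrt\eps+w).
\end{equation}
For instance, the momentum profile $\cos^{2d}(k/2)$ occupies $2d+1$ OAM modes, and its $w$ is exponentially small in $d$. Take $\eps=t^{-4}$ and $d$ a large enough multiple of $\ln t$. Then $vt+O(\sqrt{t\ln t})$ plates reproduce the expectation value of Eq.~\eqref{eq:DW}, including the damping of the oscillation, within $O(1/t)$ sites.

The constants in Eq.~\eqref{eq:upper} are too large to be informative for a few plates. For that regime we consider a packet sharply peaked at $k=0$ and require
\begin{equation}\label{eq:second}
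V(k)=W_t(k)+O(k^3).
\end{equation}
Then $D_V=D_W+O(k^2)$, so the amplitude and phase of the oscillation, and the inertial mass that governs the drift, take their Dirac values.

\medskip
\noindent\textbf{Result 2.} \emph{An $N$-plate circuit satisfying Eq.~\eqref{eq:second} exists whenever $N\ge\max\{2,\pi/(2m)\}$ and}
\begin{equation}\label{eq:dido}
N\cot\frac{\pi}{2N}\ge\frac{2mt-\sin2mt}{m^2}.
\end{equation}
\emph{At fixed $m$, the least number of plates for which Eq.~\eqref{eq:second} can hold is $\sqrt{\pi t/m}+O(1)$.}
\medskip

The proof uses the correspondence between qubit evolutions and space curves developed for robust control~\cite{Zeng}. By the Baker--Campbell--Hausdorff formula, Eq.~\eqref{eq:chain} equals
\begin{equation}\label{eq:BCH}
C\exp\!\big[-ik\,\bm b\cdot\bm\sigma+2ik^2\bm A\cdot\bm\sigma+O(k^3)\big].
\end{equation}
Here $\bm b=\sum_j\bm e_j$ is the chord of the chain with edges $\bm e_j$, and $\bm A=\frac12\sum_{i<j}\bm e_i\times\bm e_j$ is the vector area between chain and chord. In the interaction picture of the mass term, $W_t$ has the same expansion, with $C=e^{-imt\sigma_x}$ and with the chain replaced by the curve~\eqref{eq:b}. Its chord is $\bm b_t$, of length at most $1/m$, and its area is
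\begin{equation}
\begin{aligned}
\bm A_t&=-\frac{\hat{\bm x}}2\int_0^t(t-s)\sin(2ms)\,ds\\
&=-\frac{2mt-\sin2mt}{8m^2}\,\hat{\bm x}.
\end{aligned}
\end{equation}
Thus Eq.~\eqref{eq:second} holds if and only if $C=e^{-imt\sigma_x}$, $\bm b=\bm b_t$ and $\bm A=\bm A_t$. The saving arises because one large loop encloses the area of many small ones with a shorter perimeter.

Consider chains in the $yz$ plane whose edges make angles $\beta_1,\dots,\beta_N,-\beta_N,\dots,-\beta_1$ with $\bm b_t$ (with any fixed direction if $\bm b_t=0$). Their chord is $\bm b_t$ precisely on the set
\begin{equation}
\mathcal S=\Big\{\beta\in[-\pi,\pi]^N:\ \sum_j\cos\beta_j=|\bm b_t|\Big\}.
\end{equation}
This set is connected. Its part with prescribed signs of the $\beta_j$ is convex in the variables $\cos\beta_j$. Two parts that differ in the $j$th sign meet at $\beta_j=0$, which is attainable since $N\ge2$ and $|\bm b_t|\le N$. The signed area is continuous on $\mathcal S$ and odd in $\beta$. It therefore suffices to find a point of $\mathcal S$ whose area has modulus at least $|\bm A_t|$.

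Take $\beta_j=(N-j+\frac12)\theta$ with $\pi/(2N)\le\theta\le\pi/N$. The chord $\sin(N\theta)/[2\sin(\theta/2)]$ is at least $2N/\pi\ge1/m$ at one end of this interval and zero at the other. It thus equals $|\bm b_t|$ for some $\theta$. As $\sin2N\theta\le0$, the modulus of the area is
\begin{equation}
\frac{2N\sin\theta-\sin2N\theta}{32\sin^2(\theta/2)}\ge\frac N8\cot\frac{\pi}{2N},
\end{equation}
which proves that Eq.~\eqref{eq:dido} is sufficient. Conversely, close any admissible chain with its chord and project it on the $yz$ plane. The isoperimetric inequality for the signed area gives $4\pi|\bm A_t|\le(N+1/m)^2$. Since $4\pi|\bm A_t|=\pi t/m+O(1)$ and $N\cot(\pi/2N)=2N^2/\pi+O(1)$, the two bounds agree up to $O(1)$. This proves Result~2.

In this regime $N$ plates cover about $(mN/\pi)^2$ periods, where the DQCA covers $mN/\pi$. For the values of Ref.~\cite{Suprano}, $m=\pi/4$ and $N=8$, the left side of Eq.~\eqref{eq:dido} exceeds $40.2$. The right side increases with $t$ and is below $39.9$ at $t=15$. Eight plates therefore reach every $t\le15$, that is $3.75$ periods instead of two, with the Dirac amplitude and inertial mass. Six plates suffice for $t\le8$. This gain is guaranteed for packets narrow in momentum, the remainder in Eq.~\eqref{eq:second} being at most $(N^3+t^3)|k|^3/6$. We do not claim it for the eleven-mode packet of that experiment.

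Finally, we return to lattice refinement. Keep $m$, $t$ and $K$ fixed and let the spacing be $a$, so that $e^{ikx}$ becomes $e^{ikax}$ in Eq.~\eqref{eq:V}. The DQCA has $Na=t$, which means that its light cone is the physical one. Being a symmetric splitting, it has error $O(a^2)$. No choice of coins, internal states or longer steps with this light cone has a better order.

\medskip
\noindent\textbf{Result 3.} \emph{For all $m,t,K>0$ there are $c,a_0>0$ such that every simulator with spacing $a\le a_0$ and $Na\le t$ has error at least $c\,a^2$.}
\medskip

The proof is in Appendix~\ref{app:barrier}. The constants depend on $t$, so there is no conflict with Result~1, where $t$ grows at fixed spacing. The closest earlier statement is D'Ariano's observation that unitarity slows down the nearest-neighbor Dirac automaton by a mass-dependent factor~\cite{DAriano}. Order barriers are also known for splittings with positive coefficients~\cite{Suzuki} and for stable advection schemes~\cite{Iserles}. Result~3 assumes no product structure and no fixed stencil.

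\section{Conclusions}

We have shown that a cascade of q-plates and waveplates is an optimal local simulator of the free Dirac field in 1+1 dimensions. The cost per unit time is the largest simulated group velocity, and the additional cost of precision is of order $\sqrt{t\ln(1/\eps)}+\ln(1/\eps)$. The architecture that displayed the \emph{Zitterbewegung} of a lattice model can therefore reproduce that of the continuum field, and for slow packets over quadratically more periods.

These results concern ideal optical elements and have not been tested in an experiment. The lower bound of Result~1 constrains the range of the automaton, and not the number of physical elements when arbitrarily patterned plates are allowed. The exact coefficient of the square-root term remains open, as do the extensions to external potentials, higher dimensions and interacting fields.

\appendix

\section{Construction of the circuit}
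\label{app:upper}

\emph{Factorization.} A circuit~\eqref{eq:circuit} is clearly an $SU(2)$-valued simulator of range $N$. Conversely, put $z=e^{ik/2}$ and let $V=\sum_jB_jz^j$ be $SU(2)$-valued, with $j=-n,-n+2,\dots,n$ and $n\ge1$. The extreme coefficients of $VV^\dagger=I$ and $\det V=1$ give $B_nB_{-n}^\dagger=0$ and $\det B_{\pm n}=0$. Hence there is a rank-one orthogonal projector $\Pi$ with $B_n(I-\Pi)=B_{-n}\Pi=0$. The matrix $V[z^{-1}\Pi+z(I-\Pi)]$ then has the same form, with $n-1$ in place of $n$. Iterating from $n=2N$ gives Eq.~\eqref{eq:chain}.

Two consecutive factors of Eq.~\eqref{eq:chain} can be written as $C'e^{ik\sigma_z/2}Be^{-ik\sigma_z/2}C''$ with $B,C',C''\in SU(2)$. The Euler decomposition $B=e^{i\alpha\sigma_z}e^{i\delta\sigma_x/2}e^{i\alpha'\sigma_z}$, with $\delta\in[0,\pi]$, turns this into $Q_\delta$ between two coins. This gives Eq.~\eqref{eq:circuit}.

\medskip
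\emph{Rotations about a fixed axis.} Let $\ell\ge3$, $0<y\le\pi-K$ and $\nu,\gamma\ge0$, with $\gamma y^2\le\ell$. Let $\varphi$ be real on the real axis and analytic on the strip $|\im k|\le y$, where it satisfies
\begin{equation}\label{eq:hyp}
|\im\varphi(k)|\le y\big[\nu+\gamma\max\{|\re k|-K,0\}\big].
\end{equation}
We show that, for any unit vector $\bm u$,
\begin{equation}\label{eq:n}
n=\lceil\nu+4\ell/y\rceil
\end{equation}
plates realize $e^{-i\varphi(k)\bm u\cdot\bm\sigma}$ on the band within $\sqrt8\,e^{-\ell/2}$. By conjugation with a coin we may take $\bm u=\hat{\bm z}$.

We use an error-function window, a common device in QSP. Let $G$ be the centered Gaussian density of variance $y^2/(2\ell)$, and define
\begin{equation}
\begin{aligned}
\chi(k)&=\int_{-K-y}^{K+y}G(k-q)\,dq,\\
F(k)&=\sum_{j\in\mathbb Z}\chi(k+2\pi j)\,e^{-i\varphi(k+2\pi j)} .
\end{aligned}
\end{equation}
The $2\pi$-translates of the integration interval do not overlap. So, for real $k$, we have $\sum_j\chi(k+2\pi j)\le1$ and $|F|\le1$. On the band, the Gaussian tail bound gives $1-\chi\le e^{-\ell}$, hence $|F-e^{-i\varphi}|\le2e^{-\ell}$.

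In the strip we have $|G(k-q)|\le e^\ell G(\re k-q)$. For $|q|\le K+y$ we also have $|\re k|-K\le y+|\re k-q|$. Using again that the translates do not overlap,
\begin{equation}
\begin{aligned}
|F(k)|&\le e^{\ell+\nu y+\gamma y^2}\int_{\mathbb R}G(\xi)\,e^{\gamma y|\xi|}\,d\xi\\
&\le2e^{\ell+\nu y+\gamma y^2+\gamma^2y^4/(4\ell)}\le2e^{\nu y+9\ell/4}=:M .
\end{aligned}
\end{equation}

Write $F=\sum_xF_xe^{ikx}$ and consider the multiplier
\begin{equation}
\lambda_x=\frac{e^{-y|x-n|}-e^{-ny}e^{-y|x|}}{e^{ny}-e^{-ny}} .
\end{equation}
It vanishes for $x\le0$ and equals $e^{-xy}$ for $x\ge n$. The numbers $e^{-y|x|}$ are the Fourier coefficients of the Poisson kernel, which is positive and has unit mean. Thus $\lambda$ acts on bounded functions with norm at most $1/(e^{ny}-1)$. Applied to $F(k-iy)$, it gives a function bounded by $M/(e^{ny}-1)$ whose coefficients are $F_x$ for $x\ge n$ and zero for $x\le0$. Subtract from $F$ this function and its counterpart for negative $x$. What remains is a trigonometric polynomial $T$ of degree less than $n$, and on the real axis
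\begin{equation}
|T-F|\le4Me^{-ny}\le8e^{-7\ell/4}\le e^{-\ell}.
\end{equation}
Therefore $P=T/(1+e^{-\ell})$ satisfies $|P|\le1$ for all real $k$, and $|P-e^{-i\varphi}|\le4e^{-\ell}$ on the band.

We complete $P$ to a unitary as in Refs.~\cite{Haah,Motlagh}. By the Fej\'er--Riesz theorem, the nonnegative trigonometric polynomial $1-|P|^2$, of degree at most $2n$, equals $|S|^2$ for some $S$ with integer frequencies in $[-n,n]$. Then
\begin{equation}
Z=\begin{pmatrix}P&-S^*\\ S&P^*\end{pmatrix}
\end{equation}
is $SU(2)$-valued of range $n$, and so is an $n$-plate circuit. On the band,
\begin{equation}
\begin{aligned}
\|Z-e^{-i\varphi\sigma_z}\|^2&=|P-e^{-i\varphi}|^2+|S|^2\\
&=2\re(1-Pe^{i\varphi})\le8e^{-\ell},
\end{aligned}
\end{equation}
as claimed.

\medskip
\emph{The three blocks.} Take $\ell$ and $y_0$ from Eq.~\eqref{eq:ell}, so that $\ell>4$. For the central block set $\varphi=tE$ and $y=\min\{y_0,\sqrt{m\ell/(2t)}\}$. Let $k=q+iy'$ with $|y'|\le y$. From $\re E\,\im E=qy'$ and $(\re E)^2\ge\re(E^2)$ we get
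\begin{equation}
|\im E(k)|\le y\,\frac{|q|}{\sqrt{q^2+m^2-y^2}} .
\end{equation}
Since $y\le m/2$, the fraction increases with $|q|$ with slope at most $2/m$. At $|q|=K$ it equals $v[1-y^2/E(K)^2]^{-1/2}\le v+y/(2m)$. So Eq.~\eqref{eq:hyp} holds with $\gamma=2t/m$ and $\nu=vt+\gamma y/4$, and $\gamma y^2\le\ell$. By Eq.~\eqref{eq:n}, the number of plates is at most
\begin{equation}
vt+\frac{17\ell}{4y}+1\le vt+7\sqrt{\frac{t\ell}m}+\frac{17\ell}{4y_0}+1 .
\end{equation}

For the outer blocks set $\varphi=\mp\frac12\arctan(k/m)$ and $y=y_0$. In the strip, $|\varphi'|=m/(2|m^2+k^2|)\le2/(3m)\le1/(3y_0)$. We may therefore take $\nu=1/(3y_0)$ and $\gamma=0$, and each block has at most $(4\ell+\frac13)/y_0+1$ plates. Adding the three counts and using $y_0<\pi$ and $\ell>4$ gives Eq.~\eqref{eq:upper}. All factors are unitary, so the total error is at most $3\sqrt8\,e^{-\ell/2}=\eps$.

\section{Lower bound on the range}
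\label{app:lower}

We use the two-constants theorem~\cite{Ransford}. Let $\Phi$ be analytic on a half-disc or a half-plane and continuous up to the boundary. If $|\Phi|\le M$ everywhere and $|\Phi|\le\eps$ on a boundary segment, then $|\Phi(\zeta)|\le\eps^hM^{1-h}$, where $h\in(0,1)$ is the harmonic measure of the segment seen from $\zeta$.

Let $V$ have range $N$ and error at most $\eps$. Put $P=\frac12\tr V$ and $f=\frac12\tr W_t=\cos tE$. These functions are entire, $|f-P|\le\eps$ on the band, and
\begin{equation}\label{eq:type}
|P(k)|\le e^{N|\im k|},\qquad|f(k)|\le e^{t|\im k|}.
\end{equation}
The first bound is the maximum principle in the variable $e^{\pm ik}$. The second holds because the anti-Hermitian part of $H(k)$ has norm $|\im k|$. All constants below depend only on $m$ and $K$.

\medskip
\emph{The edge of the band.} Let $\kappa=E''(K)>0$. Choose $s_0>0$ such that $2s_0<\min\{K,m\}$ and, for $|\zeta|\le2s_0$,
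\begin{equation}\label{eq:taylor}
\big|E(K+\zeta)-E(K)-v\zeta-\tfrac12\kappa\zeta^2\big|\le\tfrac18\kappa|\zeta|^2 .
\end{equation}
Let $h$ be the harmonic measure of $[-2,0]$ seen from $1+i$ in the upper half-disc of radius $2$. Define $Y$ and $s\in(0,s_0]$ by
\begin{equation}
Y=\kappa ts^2=\min\{hL/4,\;\kappa ts_0^2\}.
\end{equation}
For $t_0$ large and $\eps_0$ small we have $Y\ge4$.

Suppose that $N\le N':=vt+\kappa ts/4$. On the upper half-disc of radius $2s$ consider
\begin{equation}
\Phi(\zeta)=e^{iN'\zeta}\,[f(K+\zeta)-P(K+\zeta)].
\end{equation}
The term containing $P$ has modulus at most one. By Eq.~\eqref{eq:taylor}, $t|\im E|\le vt\im\zeta+5Y/2$, so $|\Phi|\le1+e^{5Y/2}\le e^{3Y}$. On $[-2s,0]$ we have $|\Phi|\le\eps$.

At $\zeta_0=s(1+i)$, Eq.~\eqref{eq:taylor} gives $t\im E\ge vts+3Y/4=N's+Y/2$. Since $|\cos z|\ge(e^{|\im z|}-1)/2$,
\begin{equation}
|\Phi(\zeta_0)|\ge\tfrac12(e^{Y/2}-1)-1>1 .
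\end{equation}
But the two-constants theorem gives $|\Phi(\zeta_0)|\le e^{-hL+3Y}<1$. Hence $N>N'$, that is,
\begin{equation}\label{eq:low1}
N-vt>\tfrac14\sqrt{\kappa tY}\ge c_1\min\{\sqrt{tL},\,t\}.
\end{equation}

\medskip
\emph{Very small errors.} We now use that $P$ is periodic and $f$ is not. A similar logarithmic cost is known for fractional powers of a unitary~\cite{Liu}. We have $P(im)=P(2\pi+im)$ and $f(im)=1$. Since $E(2\pi+im)$ is not real, $|f(2\pi+im)|\ge3$ for $t\ge t_0$, after enlarging $t_0$. So $|f-P|\ge1$ at one of these two points.

By Eq.~\eqref{eq:type}, $e^{i(N+t)k}(f-P)$ is bounded by $2$ in the upper half-plane. The two-constants theorem gives $e^{-m(N+t)}\le2\eps^{h'}$, where $h'$ is the smaller of the harmonic measures of the band seen from the two points. For small $\eps_0$ this yields
\begin{equation}\label{eq:low2}
N+t\ge c_2L .
\end{equation}

If $c_2L\ge4t$, then Eq.~\eqref{eq:low2} gives $N-vt\ge c_2L/2$, while $\sqrt{tL}\le\sqrt{c_2}\,L/2$. If $c_2L<4t$, then both $\sqrt{tL}$ and $t$ exceed a constant multiple of $\sqrt{tL}+L$, and we use Eq.~\eqref{eq:low1}. In either case Eq.~\eqref{eq:main2} follows.

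\section{The barrier for lattice refinement}
\label{app:barrier}

Let $V$ have spacing $a$, with $Na\le t$ and error $\eps$. Let $g$ be the trigonometric polynomial that equals the even part of $\frac12\re\tr V$ on the real axis. It has period $2\pi/a$ and obeys $|g(k)|\le e^{t|\im k|}$. It differs from $f=\cos tE$ by at most $\eps$ on the band. The idea is that $f-g$ has a known sign wherever $f=\pm1$.

Since $f-g$ is even and entire, so is
\begin{equation}
\Delta(z)=(f-g)\big(\sqrt{z^2-m^2}\big).
\end{equation}
The product of the distances of the two square roots from $z$ is $m^2$, so one of them lies within $m$ of $z$. Hence $|\Delta(z)|\le2e^{tm}e^{t|\im z|}$.

Put $z_j=j\pi/t$, and let $J\ge0$ be the largest integer with $z_J\le m$. Fix distinct numbers $u_0,\dots,u_{J+1}$ strictly between $m$ and $\min\{E(K),z_{J+1}\}$. Then $|\Delta(u_i)|\le\eps$ and $\sin tu_i\ne0$. Define
\begin{equation}
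r(z)=\frac{\prod_{j=0}^{J}(z^2-z_j^2)}{\prod_{i=0}^{J+1}(z^2-u_i^2)} .
\end{equation}
On the circles $|z|=(n+\frac12)\pi/t$, $|\sin tz|$ exceeds a constant times $e^{t|\im z|}$. There the odd function $\Delta(z)r(z)/\sin tz$ is $O(|z|^{-2})$, so its residues sum to zero. Its only possible poles are $\pm u_i$ and $\pm z_j$ with $j>J$. It follows that
\begin{equation}\label{eq:sumrule}
\sum_{j>J}r(z_j)\,d_j\le c_3\,\eps,\qquad d_j=(-1)^j\Delta(z_j),
\end{equation}
where $c_3$ depends only on $m$, $t$ and $K$.

For $j>J$ the momentum $k_j=\sqrt{z_j^2-m^2}$ is real, and
\begin{equation}
d_j=1-(-1)^jg(k_j)\ge0 .
\end{equation}
Also $r(z_j)>0$ and $z_j^2r(z_j)\to1$. Every term in Eq.~\eqref{eq:sumrule} is thus nonnegative, and $d_j\le c_4\,\eps\,z_j^2$.

Suppose that Result~3 fails. Then there is a sequence of simulators with $a\to0$ and $\eps/a^2\to0$. For each, choose $j$ with $k_j\le2\pi/a<k_{j+1}$. As $z_{j+1}=O(1/a)$, both $d_j$ and $d_{j+1}$ tend to zero, so $|g(k_{j+1})-g(k_j)|\to2$. By periodicity the same holds at the points $k_j-2\pi/a$ and $k_{j+1}-2\pi/a$. These points stay bounded, and their distance tends to $\pi/t$.

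The functions $g$ are locally uniformly bounded in the complex plane and converge to $f$ on the band. By Vitali's theorem they converge to $f$ uniformly on compact sets. Passing to a subsequence, we find a real $q$ with $|f(q+\pi/t)-f(q)|=2$. This requires $tE$ to change by at least $\pi$ over an interval of length $\pi/t$, which is impossible because $|E'|<1$. This proves Result~3.

\end{document}
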